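\documentclass[a4paper,11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint,hyperref}
\numberwithin{equation}{section}
\newtheorem{teor}{Theorem}[section]
\newtheorem{lemma}[teor]{Lemma}
\newtheorem{prop}[teor]{Proposition}
\newtheorem{conj}[teor]{Conjecture}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\prof}{\mathcal{P}}
\newcommand{\Rem}{\mathcal{R}}

\title{On the Henrot--Michetti conjecture for the Neumann and Steklov principal eigenvalues of convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Henrot and Michetti conjectured that the normalized ratio of the principal Neumann and Steklov eigenvalues of a planar convex set lies between $1$ and $2$. We disprove the upper bound by means of circular sectors, and deduce that the ratio has a maximizer. We prove the lower bound for all collapsing profiles, with no symmetry assumption and with the equality case. We also prove it for all sufficiently thin convex sets and for all polygons circumscribed about a circle.
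\end{abstract}

\section{Introduction}
Let $\mathcal K_c$ be the class of non-empty, bounded, open, convex subsets of $\R^2$. For $\Omega\in\mathcal K_c$, the first non-zero Neumann and Steklov eigenvalues are
\[
\mu_1(\Omega)=\min_{\int_\Omega u=0}\frac{\int_\Omega|\nabla u|^2}{\int_\Omega u^2},
\qquad\qquad
\sigma_1(\Omega)=\min_{\int_{\partial\Omega} v=0}\frac{\int_\Omega|\nabla v|^2}{\int_{\partial\Omega} v^2},
\]
the minima being taken in $H^1(\Omega)\setminus\{0\}$. Writing $|\Omega|$ for the area and $P(\Omega)$ for the perimeter, we compare them through
\[
F(\Omega)=\frac{|\Omega|\,\mu_1(\Omega)}{P(\Omega)\,\sigma_1(\Omega)}.
\]
In \cite{HM} it is proved that $0.627\ldots=\pi^2/(6\sqrt[3]{18})\le F\le 9.04$ on $\mathcal K_c$, and numerical experiments led to the following statement, which we quote in the form given in \cite{ACC}.

\begin{conj}[Henrot, Michetti]\label{conj}
One has $1<F(\Omega)<2$ for all $\Omega\in\mathcal K_c$. The two bounds are approached by thinning rectangles and thinning triangles, respectively.
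\end{conj}

When a convex set collapses onto a segment, the rescaled lengths of its cross sections converge to an element of
\[
\prof=\{h\in C([0,1]) : h\ge0,\ h\text{ concave},\ h\not\equiv0\},
\]
and $F$ converges to $F(h)=\mu_1(h)\,\sigma_1(h)^{-1}\int_0^1h$, where
\[
\mu_1(h)=\inf_{\int_0^1 uh=0}\frac{\int_0^1 h\,(u')^2}{\int_0^1 h\,u^2},
\qquad\qquad
\sigma_1(h)=\inf_{\int_0^1 v=0}\frac{\int_0^1 h\,(v')^2}{\int_0^1 v^2},
\]
with $u,v\in H^1(0,1)\setminus\{0\}$. Henrot and Michetti showed that $\pi^2/12\le F(h)\le4$ and that constants are local minimizers. Acampora, Amato and Cristoforoni \cite[Theorem 1.4]{ACC} then proved that
\begin{equation}\label{eq:ACC}
F(h)\le2\qquad\forall\,h\in\prof,
\end{equation}
with equality exactly for triangular profiles, and that $F(h)\ge1$ provided $h(x)=h(1-x)$. To our knowledge, these are the best results available.

Our first theorem removes the symmetry assumption, and so completes the solution of the one-dimensional problem.

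\begin{teor}\label{teor:profile}
For every $h\in\prof$ we have $F(h)\ge1$, with equality if and only if $h$ is constant.
\end{teor}

In spite of \eqref{eq:ACC}, the conjectured upper bound fails for planar sets. In polar coordinates, let $\Sigma_\gamma=\{0<r<1,\ |\theta|<\gamma\}$.

\begin{teor}\label{teor:max}
Conjecture \ref{conj} is false: $F(\Sigma_{1/7})>2.004$, and $F(\Sigma_\gamma)>2$ for all sufficiently small $\gamma>0$. Moreover, $F$ attains its maximum in $\mathcal K_c$.
\end{teor}

In the opposite direction we obtain the following. We denote by $w(\Omega)$ the minimal width and by $D(\Omega)$ the diameter.

\begin{teor}\label{teor:min}
\begin{enumerate}
\item[(i)] There exists $\delta>0$ such that $F(\Omega)>1$ for every $\Omega\in\mathcal K_c$ with $w(\Omega)\le\delta D(\Omega)$.
\item[(ii)] $F(\Omega)>1$ for every convex polygon circumscribed about a circle, and in particular for every triangle.
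\item[(iii)] $F(\Omega)\ge\pi^2/12=0.822\ldots$ for every $\Omega\in\mathcal K_c$.
\end{enumerate}
\end{teor}

The constant $1$ in (i) is optimal, as thinning rectangles show, while $\delta$ is obtained by compactness. We do not prove that $F>1$ on the whole of $\mathcal K_c$, and we do not determine the maximum of $F$.

Theorem \ref{teor:profile} is proved in Section \ref{sec:ratio}, by a phase estimate for the Neumann eigenfunction. Section \ref{sec:thin} treats general thinning sequences, using a variant of the flux argument of Li, Sun and Wang \cite{LSW}. Sections \ref{sec:max} and \ref{sec:min} contain the proofs of Theorems \ref{teor:max} and \ref{teor:min}.

\section{Notations and tools}
We write $\Var$, $\Var_\Omega$ and $\Var_{\partial\Omega}$ for the variance with respect to the uniform probability on $(0,1)$, on $\Omega$ and on $\partial\Omega$. Then $F=\mu_1/\Lambda$, where
\begin{equation}\label{eq:Lambda}
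\Lambda(\Omega):=\frac{P(\Omega)\sigma_1(\Omega)}{|\Omega|}=\min_{v}\frac{\fint_\Omega|\nabla v|^2}{\Var_{\partial\Omega}v}.
\end{equation}

\begin{lemma}\label{lem:known}
\begin{enumerate}
\item[(a)] \cite{PW} $\mu_1(h)\ge\pi^2$ for $h\in\prof$, and $\mu_1(\Omega)\ge\pi^2/D(\Omega)^2$ for $\Omega\in\mathcal K_c$.
\item[(b)] \cite[Section 3]{HM} A sequence in $\prof$ with maximum $1$ has a subsequence converging to an element of $\prof$, in $L^2$ and locally uniformly in $(0,1)$. The maps $\mu_1,\sigma_1$ are continuous on $\prof$ for the $L^2$ convergence.
\item[(c)] \cite[Section 2]{HM} Area, perimeter, $\mu_1$ and $\sigma_1$ are continuous on $\mathcal K_c$ for the Hausdorff convergence.
\end{enumerate}
\end{lemma}

Up to a similarity, every $\Omega\in\mathcal K_c$ is in \emph{normal position}:
\[
\Omega=\{0<x<1,\ f_-(x)<y<f_+(x)\},\qquad 0\le f_-\le f_+\le w=w(\Omega)\le1.
\]
The minimal width is realized by a chord orthogonal to the two supporting lines. Hence $f_-(x_0)=0$ and $f_+(x_0)=w$ for some $x_0\in[0,1]$, and $f_+'f_-'\le0$ almost everywhere. We set $h=f_+-f_-$ and call $\eta=h/w$ the \emph{profile} of $\Omega$, so that $\max\eta=1$.

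If $U(x)=h(x)^{-1}\int_{f_-}^{f_+}u\,dy$ is the vertical mean of $u\in H^1(\Omega)$, then
\begin{equation}\label{eq:mean}
hU'=\int_{f_-}^{f_+}(u_x+m\,u_y)\,dy,\qquad m=f_-'+\frac{y-f_-}{h}\,h'.
\end{equation}

\subsection{Other tools}
We shall often use this consequence of the layer-cake formula: if $\varphi\ge0$ is integrable and non-increasing on $(0,\ell)$, and $\chi$ is continuous, then
\begin{equation}\label{eq:layer}
\int_0^s\chi\ge0\quad\forall\,s\le\ell\qquad\Longrightarrow\qquad\int_0^\ell\varphi\chi\ge0.
\end{equation}

If $g\in\prof$ is positive on $[0,1]$, an eigenfunction $u$ of $\mu_1(g)$ changes sign exactly once. We take $u(0)<0$. Then $gu'=-\mu_1(g)\int_0^xgu$ is positive in $(0,1)$ and vanishes at the endpoints. It is therefore the ground state of the dual problem used in \cite{PW}:
\begin{equation}\label{eq:dual}
\mu_1(g)=\min_{q\in H_0^1(0,1)\setminus\{0\}}\frac{\int_0^1 (q')^2/g}{\int_0^1 q^2/g}.
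\end{equation}

Finally, a Neumann eigenfunction $u$ of a convex set belongs to $H^2(\Omega)$ \cite[Theorem 3.2.1.3]{G}. Let $\mu$ be its eigenvalue and $u_s$ its tangential derivative. The field $(\mu u^2-|\nabla u|^2)x+2(x\cdot\nabla u)\nabla u$ has divergence $2\mu u^2$, which gives Rellich's identity
\begin{equation}\label{eq:Rellich}
\int_{\partial\Omega}(x\cdot\nu)(\mu u^2-u_s^2)=2\mu\int_\Omega u^2 .
\end{equation}

\section{Ratio \texorpdfstring{$\mu/\sigma$}{mu/sigma}}\label{sec:ratio}
In this section we prove Theorem \ref{teor:profile}. The idea is to test $\sigma_1$ with $\cos kx$, where $k^2$ is the Neumann eigenvalue and the profile is oriented so that it has a maximum point in $[1/2,1]$.

Let $g\in\prof$ be positive on $[0,1]$, let $k^2=\mu_1(g)$, and let $u$ be the increasing eigenfunction. We introduce the Pr\"ufer variables
\[
u=-\rho\cos\vartheta,\qquad u'=k\rho\sin\vartheta,\qquad \rho>0,\quad \vartheta\in[0,\pi],
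\]
so that $\vartheta(0)=0$ and $\vartheta(1)=\pi$. We also set
\[
a(x)=kx-\vartheta(x),\qquad N(x)=\int_0^xg'\sin ky\cos ky\,dy,\qquad M(x)=\int_0^xg'\sin^2ky\,dy.
\]

\begin{lemma}\label{lem:lag}
Assume that $g$ is non-decreasing on $[0,x_1]$ and that $kx_1\le\pi$. Then, at $x_1$, the quantities $a,N,M$ are non-negative, and if $a<\pi/2$ we have
\begin{equation}\label{eq:lag}
N\le(g-M)\tan a.
\end{equation}
\end{lemma}
\begin{proof}
Clearly $M\ge0$, and $N\ge0$ by \eqref{eq:layer}. Fix $x\le x_1$. Since $u''+k^2u=-g'u'/g$, Duhamel's formula gives, for $y\le x$,
\[
u(y)=-\rho(x)\cos(ky-a(x))-\frac1k\int_y^x\sin k(s-y)\,\frac{g'u'}{g}(s)\,ds\le-\rho(x)\cos(ky-a(x)).
\]
The function $W=g\,(u'\cos kx+ku\sin kx)=-kg\rho\sin a$ vanishes at $0$ and satisfies $W'=kg'u\sin kx$. Therefore
\[
g(x)\sin a(x)=-\frac1{\rho(x)}\int_0^xg'u\sin ky\,dy\ge N(x)\cos a(x)+M(x)\sin a(x).
\]
As $g-M\ge g(0)>0$, this says that $\sin(a-\alpha)\ge0$ on $[0,x_1]$, where $\alpha=\arctan\frac{N}{g-M}\ge0$. The function $a-\alpha$ is continuous, vanishes at $0$, and takes no value in $(-\pi,0)$. Hence $a\ge\alpha$, and the lemma follows.
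\end{proof}

For $k=\pi+\eps$ we define the following functional, which is linear in $g$:
\[
\Rem(g,k)=2k\left(\Var(\cos kx)\int_0^1g-\int_0^1g\sin^2kx\,dx\right).
\]
Computing the variance, we find
\begin{equation}\label{eq:Rem}
\Rem(g,k)=B\int_0^1g+k\int_0^1g\cos2kx\,dx,\qquad B=\left(\frac12-\frac{\tan\eps}{k}\right)\sin2\eps.
\end{equation}

\begin{prop}\label{prop:main}
Let $g\in\prof$ have a maximum point $x_0\ge1/2$, and let $\mu_1(g)=k^2\le12$, with $k=\pi+\eps$. Then
\[
\Rem(g,k)\ge\frac{\sin2\eps}{400}\,\max g.
\]
\end{prop}
\begin{proof}
We have $0\le\eps<0.325$. Replacing $g$ with $g+t$ and letting $t\to0$, it is enough to treat positive $g$ with $\eps\le0.325$. We normalize $\max g=1$, so that $\int_0^1g\ge1/2$. We put $T=\tan\eps\le0.34$ and note that $B\ge0.38\sin2\eps$.

\medskip
\emph{Case 1: $kx_0\le\pi$.} Let $a,N,M$ be evaluated at $x_0$. Let $\hat a,\hat N,\hat M$ be the corresponding quantities for $\hat g(z)=g(1-z)$ at $z_0=1-x_0$. The angle associated with $\hat g$ is $\pi-\vartheta(1-z)$, so $a+\hat a=\eps$. By Lemma \ref{lem:lag}, both $a$ and $\hat a$ lie in $[0,\eps]$. Writing $\tau=\tan\hat a=pT$ with $p\in[0,1]$, we get
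\[
N\le\tan a=\frac{T-\tau}{1+T\tau},\qquad \hat N\le\tau(1-\hat M).
\]

The function $\sin2s-\sin^2s$ changes sign once in $(0,\pi)$, and its integral over $(0,1.74)$ is positive (it equals $0.018\ldots$). Since $kz_0\le1.74$, \eqref{eq:layer} gives $\hat M\le2\hat N$, and thus $\hat M\le2\tau/(1+2\tau)$. Using $\sin2\eps\ge\tau\cos2\eps$, we obtain
\[
\hat N\cos2\eps+\hat M\sin2\eps\le\frac{\tau(\cos2\eps+2\sin2\eps)}{1+2\tau}
=\frac{\tau\,(1+4T-T^2)}{(1+2\tau)(1+T^2)}.
\]
Moreover $(1+T^2)N\le T-\tau+T(T-\tau)^2$. Adding the two estimates,
\begin{equation}\label{eq:Theta}
(1+T^2)\bigl(N+\hat N\cos2\eps+\hat M\sin2\eps\bigr)\le T(1+\Theta),\qquad
\Theta=T^2(1-p)^2+\frac{pT(4-2p-T)}{1+2pT}.
\end{equation}

We claim that $\Theta\le0.38$. The derivative in $T$ of the last fraction has the sign of $p(4-2p-2T-2pT^2)\ge0$, so we may take $T=0.34$. Then $T^2(1+2pT)\le0.195$, and
\[
(1+0.68p)(0.38-\Theta)\ge0.38-0.986p+0.68p^2-0.195(1-p)^2=0.185-0.596p+0.485p^2.
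\]
This polynomial has negative discriminant, and the claim follows.

We now integrate by parts on each side of $x_0$. On the right we use the variable $z=1-x$, in which $k\cos2kx$ has the primitive $\sin kz\cos(kz-2\eps)$. The result is
\[
k\int_0^1g\cos2kx\,dx=\frac{\sin2\eps}{2}-N-\hat N\cos2\eps-\hat M\sin2\eps.
\]
By \eqref{eq:Rem}, \eqref{eq:Theta} and $k>3$,
\[
\Rem(g,k)\ge\frac{T}{1+T^2}\left(\frac12-\frac T3-\Theta\right)\ge0.0033\sin2\eps.
\]

\emph{Case 2: $kx_0>\pi$.} Let $x_1=\pi/k$. For $x_1\le x\le y\le1$, concavity gives $g(y)\le(k/\pi)g(x)$. Hence
\[
u'(x)=\frac{k^2}{g(x)}\int_x^1gu\le\frac{k^3}{\pi}(1-x)\,u(1).
\]
Integrating, we find $u(x_1)\ge\bigl(1-k\eps^2/(2\pi)\bigr)u(1)\ge0.94\,u(1)>0$. Thus $a(x_1)=\pi-\vartheta(x_1)<\pi/2$, and \eqref{eq:lag} yields
\[
N(x_1)\le\frac{g(x_1)u'(x_1)}{k\,u(x_1)}=\frac{k}{u(x_1)}\int_{x_1}^1gu\le1.07\,k\int_{x_1}^1g.
\]
We have $k\int_0^{x_1}g\cos2kx=-N(x_1)$, while $\cos2kx\ge\cos2\eps\ge0.79$ on $[x_1,1]$. Since $k\int_{x_1}^1g\le\eps\le0.54\sin2\eps$, we conclude that
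\[
\Rem(g,k)\ge\frac B2-0.28\,\eps\ge0.03\sin2\eps. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{teor:profile}]
Normalize $\int_0^1h=1$. The test function $x-1/2$ gives $\sigma_1(h)\le12$, so $F(h)>1$ if $\mu_1(h)>12$.

Let now $k^2=\mu_1(h)\le12$. After a reflection, Proposition \ref{prop:main} applies to $h$, and
\[
\sigma_1(h)\le\frac{k^2\int_0^1h\sin^2kx\,dx}{\Var(\cos kx)}=k^2-\frac{k\,\Rem(h,k)}{2\Var(\cos kx)}\le k^2.
\]
If equality holds, then $k=\pi$ and $v=\cos\pi x$ is a minimizer for $\sigma_1(h)=\pi^2$. Its Euler--Lagrange equation $hv'=-\pi^2\int_0^xv$ forces $h\equiv1$. Conversely, $F(1)=1$.
\end{proof}

\section{Thinning domains}\label{sec:thin}
The limit of $F$ is computed in \cite{HM} for domains with a fixed profile. Here we need arbitrary thinning sequences, together with a one-sided estimate for $\mu_1$. The next lemma follows the method of \cite[Section 3]{LSW}, where it is used to compare $\Omega$ with an enclosing rectangle.

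\begin{lemma}\label{lem:flux}
Let $\Omega$ be in normal position with profile $\eta$, and assume that $\mu=\mu_1(\Omega)$ satisfies $\mu w^2<1$. Then
\[
\mu_1\bigl(\eta+\tfrac12\mu w^2\bigr)\le\mu_1(\Omega)\le\mu_1(\eta).
\]
\end{lemma}
\begin{proof}
The upper bound follows by testing with functions of $x$, and needs no assumption on $w$.

For the lower bound we use only $f_+'f_-'\le0$ and $w=\max h$. We may interpolate $f_\pm$ at finitely many nodes including $x_0$, and add a small constant to $f_+$. So, by Lemma \ref{lem:known}, we can assume that $f_\pm$ are piecewise affine and that $h>0$ on $[0,1]$.

Let $u$ be an eigenfunction, $U$ its vertical mean, and $q=\int_{f_-}^{f_+}u_x\,dy$. Testing the equation with functions of $x$ shows that $q\in H^1_0(0,1)$ and $q'=-\mu hU$. By \eqref{eq:mean},
\begin{equation}\label{eq:Y}
\frac1\mu\int_0^1\frac{(q')^2}{h}=\mu\int_0^1hU^2=\int_0^1qU'=\int_0^1\frac{q^2}{h}+Y,\qquad Y=\int_\Omega\frac qh\,m\,u_y.
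\end{equation}
The mean of $m^2$ on a vertical section is $\frac13\bigl((f_+')^2+f_+'f_-'+(f_-')^2\bigr)\le\frac13(h')^2$. Hence
\[
Y^2\le\frac13\int_0^1\frac{(h')^2q^2}{h}\int_\Omega u_y^2.
\]
On the other hand, Poincar\'e's inequality on the sections gives
\[
\int_0^1\frac{q^2}h+\int_\Omega u_y^2\le\int_\Omega|\nabla u|^2=\mu\int_0^1hU^2+\mu\int_\Omega(u-U)^2\le\int_0^1\frac{q^2}h+Y+\frac19\int_\Omega u_y^2.
\]
Therefore $\frac89\int_\Omega u_y^2\le Y$, and so $Y\le\frac38\int_0^1(h')^2q^2/h$. Also $q\not\equiv0$, since otherwise $U=0$ and $u_y=0$.

For $g$ positive, concave and piecewise affine, and $\phi\in H_0^1(0,1)$, an integration by parts gives
\begin{equation}\label{eq:Liouville}
\int_0^1\frac{((\sqrt g\,\phi)')^2}{g}=\int_0^1(\phi')^2+\frac12\int_0^1\frac{\phi^2}{g}\,d(-g'')+\frac34\int_0^1\frac{(g')^2}{g^2}\phi^2.
\end{equation}
Take $\phi=q/\sqrt h$ and $t=\mu w^2/2<1/2$. By \eqref{eq:Y}, the bound on $Y$, and \eqref{eq:Liouville} with $g=h$,
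\[
\int_0^1(\phi')^2+\frac12\int_0^1\frac{\phi^2}{h}\,d(-h'')+\frac34(1-t)\int_0^1\frac{(h')^2}{h^2}\phi^2\le\mu\int_0^1\phi^2.
\]
The function $g=h+tw$ satisfies $h^2/g^2\le(1+t)^{-2}\le1-t$. So, for this $g$, the quantity \eqref{eq:Liouville} is at most $\mu\int_0^1\phi^2$, and \eqref{eq:dual} gives $\mu_1(\eta+t)=\mu_1(g)\le\mu$.
\end{proof}

\begin{prop}\label{prop:collapse}
Let $\Omega_n$ be in normal position, with $w_n\to0$ and with profiles $\eta_n\to\eta\in\prof$ in $L^2(0,1)$. Then $F(\Omega_n)\to F(\eta)$.
\end{prop}
\begin{proof}
Lemmas \ref{lem:known} and \ref{lem:flux} give $\mu_1(\Omega_n)\to\mu_1(\eta)$. Since $P(\Omega_n)\le2+2w_n$, the projection of arclength onto the $x$-axis is
\begin{equation}\label{eq:excess}
2\,dx+e_n,\qquad e_n\ge0,\quad e_n([0,1])\le2w_n.
\end{equation}
Testing \eqref{eq:Lambda} with smooth functions of $x$, we get $\limsup\Lambda(\Omega_n)\le\sigma_1(\eta)/\int_0^1\eta$.

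For the reverse inequality, let $v_n$ be a Steklov eigenfunction plus a constant, and let $V_n(x,y)=v_n(x,w_ny)$ on the stretched set $K_n\subset[0,1]^2$. We normalize
\[
\int_{K_n}V_n=0,\qquad\int_{K_n}\bigl((\partial_xV_n)^2+w_n^{-2}(\partial_yV_n)^2\bigr)=1,
\]
so that $\Lambda(\Omega_n)^{-1}=\Var_{\partial\Omega_n}(v_n)\int_0^1\eta_n$. The convex sets $K_n$ have area at least $1/2$, hence they are uniformly bi-Lipschitz to a disk. The Poincar\'e and trace inequalities then give
\begin{equation}\label{eq:L4}
\int_{\partial\Omega_n}v_n^4\le\int_{\partial K_n}V_n^4\le C.
\end{equation}

Let $U_n$ be the vertical mean of $V_n$. The upper and lower traces of $V_n$ differ from $U_n$ by at most $w_n$ in $L^2(0,1)$. On $I_\beta=(\beta,1-\beta)$ the slopes of $\partial K_n$ are bounded by $1/\beta$, so \eqref{eq:mean} gives $\|\sqrt{\eta_n}\,U_n'\|_{L^2(I_\beta)}\le1+w_n/\beta$. Along a subsequence, $U_n\to U$ locally uniformly, with $\int_0^1\eta(U')^2\le1$ and $U\in L^4(0,1)$.

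The part of $\partial\Omega_n$ not lying over $I_\beta$ has length at most $4\beta+2w_n$. By \eqref{eq:L4} it contributes uniformly little to the first two moments of $v_n$ when $\beta$ is small. Hence $\Var_{\partial\Omega_n}v_n\to\Var U$. Freezing $U$ outside $I_\beta$ and letting $\beta\to0$, we obtain $\Var U\le1/\sigma_1(\eta)$. As the argument applies to every subsequence, the proof is complete.
\end{proof}

\section{Maximization of \texorpdfstring{$F$}{F}}\label{sec:max}
In this section we prove Theorem \ref{teor:max}. Let $j=3.83170\ldots$ be the first positive zero of $J_0'$.

\begin{lemma}\label{lem:sector}
Let $0<\gamma\le1/7$. Let $f,\psi\in C^1([0,1])$, with $\psi(0)=0$ and $f$ non-constant, and set $g=f+\frac23\psi$. Define
\begin{align*}
\mathcal E&=\int_0^1r(f')^2\,dr+\frac4{45}\int_0^1r(\psi')^2\,dr+\frac{4}{3\gamma^2}\int_0^1\frac{\psi^2}{r}\,dr,\\
\mathcal B&=\int_0^1g^2\,dr+\gamma\Bigl(f(1)^2+\frac4{45}\psi(1)^2\Bigr)-\frac1{1+\gamma}\left(\int_0^1g\,dr+\gamma f(1)\right)^2.
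\end{align*}
Then
\[
F(\Sigma_\gamma)\ge\frac{j^2\,\mathcal B}{2(1+\gamma)\,\mathcal E}.
\]
\end{lemma}
\begin{proof}
By separation of variables, the first non-zero radial Neumann eigenvalue of $\Sigma_\gamma$ is $j^2$. The non-radial ones are at least $(\pi/2\gamma)^2>j^2$. Thus $\mu_1(\Sigma_\gamma)=j^2$, while $|\Sigma_\gamma|=\gamma$ and $P(\Sigma_\gamma)=2(1+\gamma)$.

Let $\chi(\theta)=\theta^2/\gamma^2-1/3$. On $(-\gamma,\gamma)$ the means of $\chi$, $\chi^2$ and $(\chi')^2$ are $0$, $4/45$ and $4/(3\gamma^2)$, and $\chi(\pm\gamma)=2/3$. So $v=f(r)+\psi(r)\chi(\theta)$ satisfies
\[
\int_{\Sigma_\gamma}|\nabla v|^2=2\gamma\mathcal E,\qquad P(\Sigma_\gamma)\Var_{\partial\Sigma_\gamma}v=2\mathcal B.
\]
It follows that $\sigma_1(\Sigma_\gamma)\,\mathcal B\le\gamma\mathcal E$, which is the assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teor:max}]
For $\gamma=1/7$ we choose
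\[
f(r)=(4-3r)^3,\qquad\psi(r)=\tfrac34\,r(1-2r).
\]
Then $\int_0^1g=\frac{127}6$ and $\int_0^1g^2=\frac{5461}7+\frac{23}{30}$, and
\begin{align*}
\mathcal E&=\frac{12231}{10}+\frac{11}{120}+\frac{49}8<1229.32,\\
\mathcal B&=\frac{5461}7+\frac{23}{30}+\frac3{20}-\frac78\left(\frac{895}{42}\right)^2>383.72.
\end{align*}
Since $j^2>14.6819$, Lemma \ref{lem:sector} gives
\[
F(\Sigma_{1/7})>\frac7{16}\cdot14.6819\cdot\frac{383.72}{1229.32}>2.004.
\]

For small $\gamma$ we choose
\[
\lambda=\frac{j^2}{4(1+\gamma)},\qquad f(r)=J_0\bigl(2\sqrt{\lambda r}\bigr),\qquad\psi(r)=\frac{\lambda\gamma^2}2\,rf(r).
\]
Then $-(rf')'=\lambda f$ and $f'(1+\gamma)=0$. Setting $I_0=\int_0^{1+\gamma}f^2$ and $I_1=\int_0^1rf^2$, we thus have $\int_0^{1+\gamma}f=0$ and $\int_0^1r(f')^2\le\lambda I_0$. Moreover $f=f(1)+O(\gamma^2)$ on $[1,1+\gamma]$, so that
\[
\int_0^1f+\gamma f(1)=O(\gamma^3),\qquad\int_0^1f^2+\gamma f(1)^2=I_0+O(\gamma^3).
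\]
Consequently
\[
\mathcal E\le\lambda\Bigl(I_0+\tfrac13\lambda\gamma^2I_1\Bigr)+O(\gamma^4),\qquad\mathcal B=I_0+\tfrac23\lambda\gamma^2I_1+O(\gamma^3),
\]
and Lemma \ref{lem:sector} yields
\[
F(\Sigma_\gamma)\ge\frac{2\lambda\mathcal B}{\mathcal E}\ge2+\frac{2\lambda I_1}{3I_0}\,\gamma^2+O(\gamma^3).
\]
The coefficient of $\gamma^2$ has a positive limit, so $F(\Sigma_\gamma)>2$ for small $\gamma$.

Finally, let $\Omega_n$ be a maximizing sequence in normal position. If $w_n\to0$ along a subsequence, then Lemma \ref{lem:known}(b), Proposition \ref{prop:collapse} and \eqref{eq:ACC} give $\sup F\le2$, which we have just excluded. By Blaschke's selection theorem, a subsequence therefore converges to an element of $\mathcal K_c$. This set is a maximizer by Lemma \ref{lem:known}(c).
\end{proof}

\section{Lower bounds for \texorpdfstring{$F$}{F}}\label{sec:min}
We begin with a planar counterpart of the bound $\sigma_1(h)\le12\int_0^1h$ of Troesch \cite{T}. As in \cite{HM}, we use a linear test function.

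\begin{prop}\label{prop:twelve}
For every $\Omega\in\mathcal K_c$ we have $\Lambda(\Omega)\le12/D(\Omega)^2$.
\end{prop}
\begin{proof}
Let $(0,0)$ and $(1,0)$ be the endpoints of a diameter. They split $\partial\Omega$ into two arcs, each of which is the graph of a concave or convex function. By \eqref{eq:Lambda}, and since the variance is concave in the measure, it suffices to show that $x$ has variance at least $1/12$ on each arc.

Parametrize the concave arc, of length $\ell$, with constant speed on $[0,1]$; the other arc is symmetric. Let $X(s)$ be the abscissa, and let $y(s)$ be the vertical component of the unit tangent. Then $y$ is non-increasing and $\int_0^1y=0$. Put $\Psi(y)=1-\sqrt{1-y^2}$ and $Q(s)=1-6s(1-s)$. Since $X'=\ell(1-\Psi(y))$,
\[
12\Cov(X,s)=\int_0^1X'(1-Q)=1+\ell\int_0^1\Psi(y)\,Q.
\]
As $\Var X\ge12\Cov(X,s)^2$, we only need to prove that $\int_0^1\Psi(y)Q\ge0$.

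We may assume that $y\not\equiv0$ and, by reflection, that $y$ changes sign at some $s_0\ge1/2$. Let
\[
b=\int_0^{s_0}y=\int_{s_0}^1|y|\le\tfrac12,\qquad\kappa=s_0(2s_0-1).
\]
The function $\int_0^sQ=\int_{1-s}^1Q=s(1-s)(1-2s)$ is non-negative for $s\le1/2$. It is at least $-\kappa s$ for $s\le s_0$, and at least $\kappa s$ for $s\le1-s_0$.

On $(0,s_0)$ set $y^*=\min\{y,2b\}$. The difference $\Psi(y)-\Psi(y^*)$ is non-increasing and vanishes for $s>1/2$. By \eqref{eq:layer} and the convexity of $\Psi$,
\[
\int_0^{s_0}\Psi(y)Q\ge\int_0^{s_0}\Psi(y^*)Q\ge-\kappa\int_0^{s_0}\Psi(y^*)\ge-\frac\kappa2\Psi(2b).
\]
By \eqref{eq:layer} again, and by Jensen's inequality on $(1/2,1)$ for the negative part of $y$,
\[
\int_{s_0}^1\Psi(y)Q\ge\kappa\int_{s_0}^1\Psi(y)\ge\frac\kappa2\Psi(2b).
\]
The sum of the two integrals is non-negative.
\end{proof}

\begin{prop}\label{prop:thin}
There is no sequence in $\mathcal K_c$ with $w(\Omega_n)/D(\Omega_n)\to0$ and $F(\Omega_n)\le1$.
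\end{prop}
\begin{proof}
Suppose that there is one. Put the sets in normal position, oriented so that $x_0\ge1/2$. Along a subsequence $\eta_n\to\eta$, and $F(\eta)\le1$ by Proposition \ref{prop:collapse}. By Theorem \ref{teor:profile}, $\eta$ is constant. By concavity, $\eta_n'\to0$ uniformly on $I=(1/8,7/8)$.

Let $t_n=\frac12\mu_1(\Omega_n)w_n^2\to0$, let $k_n^2=\mu_1(\eta_n+t_n)$, and let $v_n=\cos k_nx$. Then $k_n=\pi+\eps_n\to\pi$, and $k_n^2\le\mu_1(\Omega_n)$ by Lemma \ref{lem:flux}. From \eqref{eq:Rem} we have $\Rem(1,k_n)\le\sin2\eps_n$. So, for large $n$, Proposition \ref{prop:main} gives
\[
\Rem(\eta_n,k_n)=\Rem(\eta_n+t_n,k_n)-t_n\Rem(1,k_n)\ge\Bigl(\frac1{400}-t_n\Bigr)\sin2\eps_n\ge0.
\]
In other words,
\begin{equation}\label{eq:energy}
\fint_{\Omega_n}|\nabla v_n|^2\le k_n^2\Var v_n\le\mu_1(\Omega_n)\Var v_n.
\end{equation}

Let $c_n$ be the mean of $v_n$ on $\partial\Omega_n$, and let $G_n=(v_n-c_n)^2-\Var v_n$. Since $\int_0^1G_n\,dx\ge0$, \eqref{eq:excess} gives
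\[
P(\Omega_n)\bigl(\Var_{\partial\Omega_n}v_n-\Var v_n\bigr)\ge\int_{[0,1]}G_n\,de_n.
\]
The functions $G_n$ converge uniformly to $\frac12\cos2\pi x$, so $G_n\ge1/4$ outside $I$ for large $n$. On $I$ the density of $e_n$ is at most $\frac12w_n^2(\eta_n')^2=o(w_n^2)$.

The arc of $\partial\Omega_n$ over $[0,1/8]$ touches the line $x=0$, and its endpoints are at distance $w_n\eta_n(1/8)\ge w_n/8$. Hence
\[
e_n([0,1/8])\ge\sqrt{\tfrac1{16}+\tfrac1{64}w_n^2}-\tfrac14\ge\tfrac1{64}w_n^2.
\]
Thus $\Var_{\partial\Omega_n}v_n>\Var v_n$ for large $n$. Together with \eqref{eq:Lambda} and \eqref{eq:energy}, this gives $\Lambda(\Omega_n)<\mu_1(\Omega_n)$, a contradiction.
\end{proof}

For circumscribed polygons we use Rellich's identity. Its use in comparing membrane and Steklov eigenvalues goes back to Kuttler and Sigillito \cite{KS}.

\begin{prop}\label{prop:tangential}
If $\Omega$ is a convex polygon circumscribed about a circle, then $F(\Omega)>1$.
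\end{prop}
\begin{proof}
Let $D(\Omega)=1$, and let the circle have centre $0$ and radius $r\le1/2$. Then $x\cdot\nu=r$ on $\partial\Omega$ and $rP=2|\Omega|$, where $P=P(\Omega)$. Suppose that $\mu=\mu_1(\Omega)\le\Lambda(\Omega)$. By Proposition \ref{prop:twelve}, $\mu\le12$.

Let $u$ be an eigenfunction with $\fint_\Omega u^2=1$, and let $c=\fint_{\partial\Omega}u$. By \eqref{eq:Lambda}, $\Var_{\partial\Omega}u\le1$. Put
\[
\omega=\min\Bigl\{1,\frac{\pi^2}{3P^2}\Bigr\}\le\frac{4\pi^2}{\mu P^2}.
\]
By \eqref{eq:Rellich} and Wirtinger's inequality on $\partial\Omega$,
\[
1=\Var_{\partial\Omega}u+c^2-\frac1\mu\fint_{\partial\Omega}u_s^2\le(1-\omega)\Var_{\partial\Omega}u+c^2\le1-\omega+c^2.
\]
Hence $c^2\ge\omega$. We show that this is impossible.

The divergence theorem and the equation give $c=\frac12\fint_\Omega x\cdot\nabla u=\frac\mu4\fint_\Omega u|x|^2$. Therefore $c^2\le9\Var_\Omega(|x|^2)$. The divergence theorem also gives
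\[
\fint_\Omega|x|^2=\frac12\fint_{\partial\Omega}|x|^2,\qquad\fint_\Omega|x|^4=\frac13\fint_{\partial\Omega}|x|^4.
\]
On each side of $\Omega$ we have $|x|^2=r^2+z^2$, where $z$ is the distance from the point of tangency. Let $L=\max z$. Since $|x|\le1-r$, we have $L^2\le1-2r$. Splitting each side at its point of tangency, we see that
\[
Z:=\fint_{\partial\Omega}z^2\le\frac{L^2}3,\qquad\fint_{\partial\Omega}z^4\le\frac35L^2Z.
\]
It follows that
\[
\Var_\Omega(|x|^2)\le\frac{r^4}{12}+\frac{r^2Z}6+\frac{L^2Z}5-\frac{Z^2}4\le\frac{r^4}{12}+\frac{r^2(1-2r)}{18}+\frac{7(1-2r)^2}{180},
\]
because the middle expression increases with $Z$ on $[0,L^2/3]$.

If $r\ge1/10$, the right-hand side is at most $\frac1{192}+\frac1{486}+\frac{7\cdot0.64}{180}<0.033$. Then $c^2<0.3$, whereas $P\le\pi$ gives $\omega\ge1/3$.

If $r<1/10$, the right-hand side is less than $0.04$, and $c^2<0.36$. Blaschke's inequality $w\le3r$ gives $P\le2+2w\le2.6$, so that $\omega>0.48$. In both cases $c^2<\omega$.
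\end{proof}

\begin{proof}[Proof of Theorem \ref{teor:min}]
Statements (i) and (ii) are Propositions \ref{prop:thin} and \ref{prop:tangential}. Statement (iii) follows from Lemma \ref{lem:known}(a) and Proposition \ref{prop:twelve}.
\end{proof}

\end{document}
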